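\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp radius of self-repelling manifolds]{The Sharp Order of the Radius of Self-Repelling Elastic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\R^D$-valued discrete Gaussian free field on $[-N,N]^d\cap\Z^d$, $d\ge2$, with free boundary, penalized by its self-intersection local time. We prove that for every $D\le d$ the effective radius is of order exactly $N^{(d+2)/(D+2)}$, as predicted by Flory's argument. In particular it is of order $N$ when $D=d$. The earlier bounds of Mueller and Neuman left a logarithmic gap for $d=2$ and a polynomial gap for $d\ge3$. For $D>d$ we show that the radius is at most of order $N$.
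\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An elastic manifold is a $d$-dimensional network of springs placed in $\R^D$. It models a polymer when $d=1$ and a polymerized membrane when $d=2$. Without interaction, the positions of the nodes form a vector-valued discrete Gaussian free field (DGFF), and for $d\ge2$ a network of side $N$ has diameter at most of order $\log N$. Kantor, Kardar and Nelson \cite{KKN86,KKN87} asked how large the network becomes when overlaps are penalized. Flory's heuristic balances the elastic energy $N^{d-2}R^2$ of a manifold of size $R$ against the repulsion energy $N^{2d}R^{-D}$. It predicts that the effective radius satisfies
\begin{equation}\label{flory}
R_N\asymp N^{\frac{d+2}{D+2}}.
\end{equation}

The rigorous study of this model is due to Mueller and Neuman. For $D=d$ they proved in \cite{MN1} that, with high probability and up to constants,
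\begin{align*}
N(\log N)^{-1/2}&\lesssim R_N\lesssim N(\log N)^{3/2} &&(d=2),\\
N&\lesssim R_N\lesssim N^{d/2} &&(d\ge3).
\end{align*}
For $D<d$ they obtained in \cite{MN2}
\begin{align*}
N^{4/3}(\log N)^{-2/3}&\lesssim R_N\lesssim N^{4/3}(\log N)^{4/3} &&(d=2,\ D=1),\\
N^{\frac{d+2}{D+2}}&\lesssim R_N\lesssim N^{\frac d2+\frac{d-D}{D+2}} &&(d\ge3).
\end{align*}
To our knowledge these are the best bounds available.

In this paper we prove \eqref{flory}, with no logarithmic correction, for all $d\ge2$ and $D\le d$. The main point is the upper bound. The method of \cite{MN1,MN2} compares Gaussian probabilities with the partition function. It cannot exclude a long thin tentacle, because such a tentacle costs no more than the total free energy. We show instead that a typical configuration cannot be improved much by modifying it on any set of sites, and that this rules out tentacles.

\subsection{Setup}
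We use the model of \cite{MN1}. Fix $d\ge2$, $D\ge1$ and $\beta,\gamma>0$, and let
\[
S=[-N,N]^d\cap\Z^d,\qquad n=(2N+1)^d .
\]
We write $\|\cdot\|$ for the Euclidean norm, and $|\cdot|$ for the supremum norm of a vector or the cardinality of a set. Distances and Lipschitz constants refer to the supremum norm. For a map $u$ on $S$ let
\[
H(u)=\sum_{\{x,y\}}\|u(x)-u(y)\|^2,
\]
where the sum is over the nearest neighbor edges of $S$. The law $P_N$ of the DGFF has density proportional to $e^{-\beta H(u)}$ on the space of maps $u:S\to\R^D$ with $\sum_xu(x)=0$.

The local time is $\ell_N(z,u)=\#\{x\in S:|u(x)-z|\le1/2\}$. With $V(z)=\prod_{i=1}^D(1-|z_i|)_+$, we put
\[
I(u)=\int_{\R^D}\ell_N(z,u)^2dz=\sum_{x,y\in S}V(u(x)-u(y)).
\]
The self-repelling measure and the effective radius are given by
\[
dQ_N=\frac{e^{-\gamma I}}{Z_N}\,dP_N,\qquad Z_N=E^{P_N}[e^{-\gamma I}],\qquad R_N=\max_{x,y\in S}\|u(x)-u(y)\|.
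\]
The scale of the typical slope is
\begin{equation}\label{def-a}
a=\begin{cases}(\gamma N^{d-D}/\beta)^{1/(D+2)}&\text{if }D<d,\\ (\gamma/(\beta+\gamma))^{1/(D+2)}&\text{if }D\ge d.\end{cases}
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let $d\ge2$, $D\ge1$ and $\beta,\gamma>0$. There are constants $\varepsilon_0=\varepsilon_0(d,D)>0$ and $K=K(d,D,\beta,\gamma)<\infty$ such that, for all large $N$, the following holds with $Q_N$-probability at least $1-e^{-N}$.
\begin{itemize}
\item[\textbf{(i)}] If $D=d$, then
\[
\varepsilon_0\Big(\frac{\gamma}{\beta+\gamma}\Big)^{\frac1{d+2}}N\le R_N\le K\Big(\frac{\gamma}{\beta+\gamma}\Big)^{\frac1{d+2}}N .
\]
\item[\textbf{(ii)}] If $D<d$, then
\[
\varepsilon_0\Big(\frac\gamma\beta\Big)^{\frac1{D+2}}N^{\frac{d+2}{D+2}}\le R_N\le K\Big(\frac\gamma\beta\Big)^{\frac1{D+2}}N^{\frac{d+2}{D+2}} .
\]
\item[\textbf{(iii)}] If $D>d$, then $\varepsilon_0aN^{d/D}\le R_N\le KaN$.
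\end{itemize}
The constant $K$ can be taken independent of $\beta,\gamma$ in {\rm(ii)}, and also in {\rm(i)} when $\beta^{-d/2}\le\gamma\le\beta$.
\end{theorem}

\begin{remark}
Parts (i) and (ii) close all the gaps displayed above. For $d\ge3$ the power of $N$ in the lower bounds is that of \cite{MN1,MN2}. The prefactor $(\gamma/(\beta+\gamma))^{1/d}$ in the lower bound of \cite{MN1} is improved to $(\gamma/(\beta+\gamma))^{1/(d+2)}$, and the last assertion of the theorem shows that this power is optimal.
\end{remark}

\begin{remark}
We do not determine the dependence of $K$ on $\beta,\gamma$ in (i) outside the stated range, nor the exponent for $D>d$. In the latter case \eqref{flory} is in doubt. For $d=2$ and $D=3$, simulations such as \cite{CGKC} indicate that the surface is flat, which would mean that the upper bound in (iii) is attained.
\end{remark}

\subsection{Outline of the proof}
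Section \ref{sec-Z} gives a lower bound on $Z_N$ by adding a linear drift, and Section \ref{sec-small} deduces the lower bound on $R_N$. These two steps follow \cite{MN1,MN2}, who credit the approach of Bolthausen \cite{Bol}. We sharpen the estimates there to remove the logarithms.

Section \ref{sec-large} reduces the upper bound to two statements.
\begin{enumerate}
\item With high probability, $u/a$ is an almost minimizer of the energy with respect to changes on arbitrary sets of sites (Proposition \ref{prop-almost}).
\item If an almost minimizer has at most a small fraction $m$ of its sites beyond a hyperplane, then it has at most a fraction $m/2$ beyond a parallel hyperplane at distance $m^\alpha N$ (Proposition \ref{prop-half}).
\end{enumerate}
To prove (2) we flatten the part of the manifold beyond the hyperplane, and disperse it with a random affine map. When $D=d$ this creates folds, whose self-intersection energy carries a factor $\log N$. We remove this factor by replacing the map near the folds with a steep zigzag (Lemma \ref{lem-repair}).

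Several classical ideas are adapted here. The level set iteration is that of De Giorgi \cite{DG}, combined with Widman's hole filling \cite{Wid}, in the spirit of the theory of quasi-minima \cite{GG}. Proposition \ref{prop-gehring} is a higher integrability estimate of Gehring type \cite{Geh}, obtained by Lipschitz truncation \cite{AF,Lew}. Averaging over linear maps comes from Kaufman's proof of the projection theorem \cite{Kau}.

Throughout, $c,C$ are positive constants that may change from line to line. In Sections \ref{sec-Z}--\ref{sec-almost} they depend only on $d,D$, while the meaning of ``large $N$'' may also depend on $\beta,\gamma$.

\section{Lower bound on the partition function}\label{sec-Z}

Let
\[
p=\min(d,D),\qquad \omega=N^{p-d},\qquad F=\frac{\gamma n}{\omega a^D}.
\]
By \eqref{def-a}, $F/(\beta a^2n)$ equals $1$ if $D<d$ and $1+\gamma/\beta$ if $D\ge d$. Thus, for large $N$,
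\begin{equation}\label{F-facts}
\beta a^2n\le F,\qquad \gamma n\le F .
\end{equation}

\begin{prop}\label{prop-Z}
For large $N$ we have $\log Z_N\ge-CF$. Moreover, with $Q_N$-probability at least $1-2e^{-F}$,
\begin{equation}\label{global}
\gamma I(u)\le CF\qquad\text{and}\qquad\beta H(u)\le C(F+n).
\end{equation}
\end{prop}

We first record two elementary bounds. By a \emph{uniform matrix} we mean a random matrix with $D$ rows and independent entries uniform on $[-1,1]$. Let $\Xi$ be such a matrix and $\xi$ a fixed vector. Conditioning on all columns but one gives, for $y\in\R^D$ and $s>0$,
\begin{equation}\label{small-ball}
s^{-D}P(|\Xi\xi-y|\le s)\le\max(s,|\xi|)^{-D}.
\end{equation}
Also, for $x\in S$ and $s\ge1$,
\begin{equation}\label{riesz}
\omega\sum_{y\in S}\max(s,|x-y|)^{-D}\le\begin{cases}C&\text{if }D\ne d,\\ C\log(2+N/s)&\text{if }D=d.\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-Z}]
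Let $\phi:S\to\R^D$ be linear, so that $\sum_x\phi(x)=0$. The change of variables $u\mapsto u+\phi$ and Jensen's inequality give
\begin{equation}\label{jensen}
\log Z_N\ge-\beta H(\phi)-\gamma E^{P_N}[I(u+\phi)].
\end{equation}

\textbf{Case 1:} $D\ne d$. Take $\phi(x)=a\Xi x$ for a uniform matrix $\Xi$, and average \eqref{jensen} over $\Xi$. We have $H(\phi)\le Ca^2n$. By \eqref{small-ball}, a pair $x\ne y$ contributes at most $(a|x-y|)^{-D}$ to the mean of $I(u+\phi)$. By \eqref{riesz} this mean is at most $n+Cn/(\omega a^D)$, and \eqref{F-facts} gives $\log Z_N\ge-CF$.

\textbf{Case 2:} $D=d$. Take $\phi(x)=ax$. Each coordinate of $u(x)-u(y)$ has variance equal to $(2\beta)^{-1}$ times the effective resistance between $x$ and $y$ in $S$. For $x\ne y$, this resistance is within constant factors of $\log(1+|x-y|)$ if $d=2$, and of $1$ if $d\ge3$; see \cite[Chapter 2]{LP}. Let $s(k)=1+\beta^{-1/2}\sqrt{\log(1+k)}$ if $d=2$, and $s(k)=1+\beta^{-1/2}$ if $d\ge3$. For $|x-y|=k\ge1$ we then have
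\[
P_N\big(|u(x)-u(y)+a(x-y)|\le1\big)\le Cs(k)^{-d}\exp\big(-ca^2k^2/s(k)^2\big).
\]
The sum of this over all $y$ with $2^j\le|x-y|<2^{j+1}$ is at most $Ca^{-d}t_j^de^{-ct_j^2}$, where $t_j=a2^j/s(2^j)$. Since $s(2k)\le\sqrt2s(k)$, we have $t_{j+1}\ge\sqrt2t_j$, so $\sum_jt_j^de^{-ct_j^2}\le C$. Hence $E^{P_N}[I(u+\phi)]\le n+Cna^{-d}$, and again $\log Z_N\ge-CF$.

Finally, $Q_N(\gamma I>t)\le e^{-t}/Z_N$. Since $2\beta H$ has the $\chi^2$ distribution with $D(n-1)$ degrees of freedom under $P_N$, also $Q_N(\beta H>t)\le2^{Dn/2}e^{-t/2}/Z_N$. These bounds give \eqref{global}.
\end{proof}

\section{Large distance tail estimates}\label{sec-large}

For $v:S\to\R^D$, $A,B\subset S$ and $s>0$, we measure the interaction at resolution $s$ by
\[
J_s(A,B;v)=\omega s^{-D}\#\{(x,y)\in A\times B:|v(x)-v(y)|\le s\},
\]
and write $J_s(A;v)=J_s(A,A;v)$.

Let $M\ge1$ and $1\le b\le\sqrt N$. We call $u:S\to\R^D$ an \emph{$(M,b)$-almost minimizer} if
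\begin{equation}\label{A1}
H(u)+J_b(S;u)\le Mn,
\end{equation}
and if, for every $U\subsetneq S$ and every $v$ that equals $u$ outside $U$,
\begin{equation}\label{A2}
H(u)+M^{-1}J_b(U;u)\le H(v)+MJ_b(U,S;v)+MN|U|^{1-1/d}.
\end{equation}

\begin{prop}\label{prop-almost}
Suppose that $(F+n)/(\beta a^2n)\le\Theta$ for all large $N$. There is $M=M(d,D,\Theta)$ such that for large $N$, with $Q_N$-probability at least $1-e^{-2N}$, the map $u/a$ is an $(M,1+1/a)$-almost minimizer.
\end{prop}

\begin{prop}\label{prop-half}
Let $\alpha=1/(8dD)$. For each $M$ there is $m_0=m_0(d,D,M)\in(0,1)$ with the following property. Let $u$ be an $(M,b)$-almost minimizer, and let $\|\e\|=1$, $t_0\in\R$ and $1/n\le m\le m_0$. If
\[
\#\{x:\e\cdot u(x)>t_0\}\le mn,
\]
then
\[
\#\{x:\e\cdot u(x)>t_0+m^\alpha N\}\le mn/2 .
\]
\end{prop}

These propositions are proved in Sections \ref{sec-almost} and \ref{sec-half}.

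\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
If $D<d$ then $\beta a^2\to\infty$, and we may take $\Theta=2$. If $D\ge d$ we may take $\Theta=1+\gamma/\beta+1/(\beta a^2)$. When $D=d$ and $\beta^{-d/2}\le\gamma\le\beta$, we have $a^{d+2}\ge\gamma/(2\beta)$, hence $\beta a^2\ge1/2$, and we may take $\Theta=4$.

Suppose that the event of Proposition \ref{prop-almost} holds, and let $\tilde u=u/a$. As $\tilde u$ has zero sum, the Poincar\'e inequality and \eqref{A1} give $\sum_x\|\tilde u(x)\|^2\le CMN^2n$. So for $t_0=(CM/m_0)^{1/2}N$ and any unit vector $\e$, at most $m_0n$ sites satisfy $\e\cdot\tilde u>t_0$. Apply Proposition \ref{prop-half} successively with $m=m_0,m_0/2,m_0/4,\dots$, until $mn<1$. We obtain
\[
\max_x\e\cdot\tilde u(x)\le t_0+\frac{N}{1-2^{-\alpha}}.
\]
Hence $R_N\le KaN$ with $K=K(d,D,\Theta)$. By \eqref{def-a} this is the claimed bound in all three cases.
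\end{proof}

The proofs of both propositions use the following comparison of resolutions. For $t>0$ and $y\in\R^D$ let
\[
W_t(y;A,v)=\sup_{s\ge t}\ \omega s^{-D}\#\{x\in A:|v(x)-y|\le s\}.
\]

\begin{lemma}\label{lem-count}
Let $\psi_A(z)=\#\{x\in A:|v(x)-z|\le t/2\}$. For all $s\ge t$,
\[
J_s(A;v)\le\sum_{x\in A}W_t(v(x);A,v)\le C\omega t^{-2D}\int\psi_A^2\le CJ_t(A;v).
\]
In particular, $J_t(A\cup B;v)\le CJ_t(A;v)+CJ_t(B;v)$.
\end{lemma}

\begin{proof}
The first and last inequalities are immediate. Let $\mathcal M$ be the Hardy--Littlewood maximal operator over centered cubes. If $|z-v(x)|\le t/2$ and $s\ge t$, then
\[
t^D\#\{x'\in A:|v(x')-v(x)|\le s\}\le\int_{|z'-z|\le2s}\psi_A(z')\,dz'\le(4s)^D\mathcal M\psi_A(z).
\]
Thus $W_t(v(x);A,v)\le C\omega t^{-D}\mathcal M\psi_A(z)$. Averaging over $z$ and summing over $x\in A$ gives the bound $C\omega t^{-2D}\int\psi_A\,\mathcal M\psi_A$. Since $\mathcal M$ is bounded on $L^2$, the middle inequality follows. The last assertion follows from $\psi_{A\cup B}\le\psi_A+\psi_B$.
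\end{proof}

\section{Small distance tail estimates}\label{sec-small}

The function $\ell_N(\cdot,u)$ has integral $n$ and is supported in a cube of side $R_N+1$. By the Cauchy--Schwarz inequality, $I(u)\ge n^2(R_N+1)^{-D}$. On the event \eqref{global} we therefore have
\[
(R_N+1)^D\ge c\gamma n^2/F=c\,n\omega a^D\ge cN^pa^D.
\]
Since $aN^{p/D}\to\infty$, this gives $R_N\ge\varepsilon_0aN^{p/D}$ for large $N$, which is the lower bound in all three cases. The total exceptional probability is at most $2e^{-F}+e^{-2N}$. This is below $e^{-N}$ for large $N$, because $F\ge\gamma n$. It remains to prove Propositions \ref{prop-almost} and \ref{prop-half}.

\section{Proof of Proposition \ref{prop-almost}}\label{sec-almost}

Let $b=1+1/a$, which lies in $[1,\sqrt N]$ for large $N$. Put $\mathcal H=\beta H+\gamma I$ and $I_A(u)=\sum_{x,y\in A}V(u(x)-u(y))$. Lemma \ref{lem-count}, applied to $u/a$ with $t=1/a$ and $s=b$, gives
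\begin{equation}\label{I-lower}
\gamma I_A(u)\ge c\,(F/n)\,J_b(A;u/a).
\end{equation}
So on the event \eqref{global} we have $J_b(S;u/a)\le Cn$ and $H(u)\le C\Theta a^2n$. This proves \eqref{A1}.

We turn to \eqref{A2}. Fix $U\subsetneq S$ with $|U|=k\ge1$. All quantities involved are invariant under adding a constant to $u$, so we may replace the condition $\sum_xu(x)=0$ by $u(x_0)=0$ for some $x_0\notin U$. Given the values outside $U$, the restriction $u|_U$ then has density
\[
q_U(u)=e^{-\mathcal H(u)}/Z_U,\qquad Z_U=\int e^{-\mathcal H(u)}\,du|_U .
\]

We first show that $q_U(u)$ is unlikely to be small. To each $x\in U$ assign a neighbor $x^-$ that is closer to $S\setminus U$ in the graph distance. The map $u|_U\mapsto(u(x)-u(x^-))_{x\in U}$ is affine and preserves volume. It sends $\{H(u)\le C\Theta a^2n\}$ into a Euclidean ball in $\R^{Dk}$ of radius $a(C\Theta n)^{1/2}$, whose volume is at most $a^{Dk}(C\Theta n/k)^{Dk/2}$. Therefore, for every $T$,
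\[
Q_N\big(a^{Dk}q_U(u)<e^{-T},\ H(u)\le C\Theta a^2n\big)\le e^{-T}(C\Theta n/k)^{Dk/2}.
\]
There are at most $(en/k)^k$ sets of size $k$. Moreover $k\log(n/k)\le3dNk^{1-1/d}$ and $k\le3Nk^{1-1/d}$. Take $T=T_k=M_1Nk^{1-1/d}$ with $M_1=M_1(d,D,\Theta)$ large. A union bound shows that, outside an event of probability $2e^{-F}+ne^{-3N}\le e^{-2N}$, we have \eqref{global} and
\begin{equation}\label{typical}
\mathcal H(u)\le T_{|U|}-\log\big(a^{-D|U|}Z_U\big)\quad\text{for all nonempty }U\subsetneq S.
\end{equation}

Now let $v$ be any map equal to $u/a$ outside $U$. Let $v'=a(v+\xi)$, where $\xi$ vanishes outside $U$ and has independent values uniform on $[-1/2,1/2]^D$ in $U$. By Jensen's inequality $a^{-Dk}Z_U\ge\exp(-E\mathcal H(v'))$, so \eqref{typical} gives
\begin{equation}\label{compare}
\mathcal H(u)\le E\mathcal H(v')+T_k .
\end{equation}
We have $EH(v')\le a^2(H(v)+Ck)$. For $x\in U$ and $y\ne x$, the quantity $EV(v'(x)-v'(y))$ vanishes unless $|v(x)-v(y)|\le b$. It is always at most $\min(1,a^{-D})\le2^D(ab)^{-D}$. Hence
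\[
\gamma EI(v')\le\gamma I_{S\setminus U}(u)+\gamma k+C(F/n)J_b(U,S;v).
\]
On the other side, $I(u)\ge I_{S\setminus U}(u)+I_U(u)$. Insert these bounds and \eqref{I-lower} into \eqref{compare}, and divide by $\beta a^2$. Since $1\le F/(\beta a^2n)\le\Theta$, and both $\gamma/(\beta a^2)$ and $1/(\beta a^2)$ are at most $\Theta$, we obtain \eqref{A2} for $u/a$. \qed

\section{Proof of Proposition \ref{prop-half}}\label{sec-half}

From now on $u$ is a fixed $(M,b)$-almost minimizer, $J=J_b$ and $W=W_b$. Constants may depend on $d,D,M$, but not on $N,b,u$. The symbols $P,E$ refer to auxiliary randomness. We will use the fact that a Lipschitz map on a subset of $\Z^d$ extends to $\Z^d$, coordinate by coordinate, with the same Lipschitz constant.

\subsection{Two auxiliary propositions}
The first one says that little energy is carried by the sites where $u$ is steep or crowded. It is proved in Section \ref{sec-gehring}.

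\begin{prop}\label{prop-gehring}
There are $\kappa\in(0,1)$ and $\lam_0\ge2$ such that the following holds for all $\lam\ge\lam_0$. There is a set $A_\lam\subset S$ and a $C\lam$-Lipschitz map $u_\lam$, equal to $u$ on $G_\lam=S\setminus A_\lam$, such that
\[
|A_\lam|\le Cn\lam^{-2-\kappa},\quad H(u_\lam)\le H(u)+Cn\lam^{-\kappa},\quad W(\cdot\,;G_\lam,u)\le C\lam^2 .
\]
\end{prop}

The second one allows us to measure the interaction of a competitor at a coarser resolution. It is proved in Section \ref{sec-coarse}. For $B\subset S$ put
\[
r=\lam^{-5}N,\qquad\partial B=\{x\in S\setminus B:\dist(x,B)\le r\}.
\]

\begin{prop}\label{prop-coarse}
For each $L\ge1$ there are constants $C,C_0\ge1$ and $\lam_1\ge\lam_0$, depending also on $L$, with the following property. Let $\lam\ge\lam_1$ and $\rho=C_0(b+r)$. Suppose that $|B|\le n/10$ and $|\partial B|\le L\lam^{-3}n$. If $v$ is $L\lam$-Lipschitz and equals $u_\lam$ outside $B$, then
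\begin{align*}
H(u_\lam)+M^{-1}J(B;u)\le{}&H(v)+CJ_\rho(B\cap G_\lam,G_\lam;v)\\
&+C|B|\log\lam+CN|B|^{1-1/d}+Cn\lam^{-\kappa}.
\end{align*}
\end{prop}

We also note that for $x,y\in\R^d$ with $|x|\le1$, and $\theta\in[0,1]$,
\begin{equation}\label{coef}
|(1,x)-\theta(1,y)|\ge\tfrac13\min(|x-y|,1).
\end{equation}
Indeed, three times the left side is at least $|x-\theta y|+2(1-\theta)$, which is at least $\theta|x-y|+(1-\theta)$.

\subsection{The competitor}
Let $\e,t_0,m$ be as in Proposition \ref{prop-half}, and set
\[
\lam=m^{-1/\kappa},\qquad h=m^{2\alpha}N,\qquad z=\e\cdot u_\lam,\qquad B_t=\{x:z(x)>t\}.
\]
We take $m_0$ small whenever needed. Then $|A_\lam|\le mn/4$, and so $|B_t|\le2mn$ for $t\ge t_0$.

Since $z$ is $C\lam$-Lipschitz, we have $\partial B_t\subset\{t-C\lam r<z\le t\}$, and so $\int_\R|\partial B_t|\,dt\le C\lam rn$. Also $h\ge N/\lam=\lam^4r$. Thus every interval of length $h$ contains a level $t$ with $|\partial B_t|\le C\lam^{-3}n$. Call such a level \emph{good}.

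Fix a good $t\ge t_0$. Let $\Xi$ be a uniform matrix with $d+1$ columns, and define
\begin{align*}
\eta(x)&=\min\big((z(x)-t)_+,h\big),\\
v(x)&=u_\lam(x)-(z(x)-t-h)_+\,\e+\eta(x)\,\Xi\,(1,x/N).
\end{align*}
This map is $C\lam$-Lipschitz and equals $u_\lam$ outside $B_t$. So Proposition \ref{prop-coarse} applies to each realization, with $B=B_t$ and $L=L(d,D,M)$. As $1/n\le m\le m_0$, we have $h\ge cN^{3/4}$, and $N$ is large. Together with $b\le\sqrt N$ and $h\ge\lam^4r$, this gives $\rho\le h$.

Let $\mathcal D(t)=H((z-t)_+)$. If $f_1,f_2$ are nondecreasing functions of $z$, then $H(f_1+f_2)\ge H(f_1)+H(f_2)$. Hence $\mathcal D$ is nonincreasing, and
\[
H\big(u_\lam-(z-t-h)_+\e\big)\le H(u_\lam)-\mathcal D(t+h),\qquad H(\eta)\le\mathcal D(t)-\mathcal D(t+h).
\]
The random part of $v$ has mean zero, and its energy is at most $CH(\eta)+C|B_t|$. Therefore
\begin{equation}\label{EH}
EH(v)\le H(u_\lam)-\mathcal D(t+h)+C\big(\mathcal D(t)-\mathcal D(t+h)\big)+Cmn.
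\end{equation}

Next we bound $EJ_\rho(B_t\cap G_\lam,G_\lam;v)$. Let $x\in B_t\cap G_\lam$ and $y\in G_\lam$. The random part of $v(x)-v(y)$ is $\Xi\xi_{xy}$, where
\[
\xi_{xy}=\eta(x)(1,x/N)-\eta(y)(1,y/N).
\]
By \eqref{small-ball}, the pair contributes at most $\omega\max(\rho,|\xi_{xy}|)^{-D}$.

\textbf{Case 1:} $\max(\eta(x),\eta(y))=h$. By \eqref{coef}, $|\xi_{xy}|\ge h|x-y|/(6N)$. By \eqref{riesz} and $N/\rho\le\lam^5$, these pairs contribute in total at most
\[
C(N/h)^D|B_t|\log\lam\le Cnm^{1-1/d}.
\]

\textbf{Case 2:} $\eta(x),\eta(y)<h$. Then $v(x)-v(y)=u(x)-u(y)+\Xi\xi_{xy}$. Let $s$ be the least of $\rho,2\rho,4\rho,\dots$ that is at least $|\xi_{xy}|$. We have $s\le4h$, so $s$ takes at most $C\log\lam$ values. The contribution of the pair is at most $C\omega s^{-D}$, and it vanishes unless $|u(x)-u(y)|\le(d+2)s$. In that event $x$ and $y$ both belong to
\[
\Sigma=G_\lam\cap(B_{t-C_1h}\setminus B_{t+h}),\qquad C_1=4(d+2)\sqrt D .
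\]
By Lemma \ref{lem-count}, these pairs contribute in total at most
\[
C\sum_sJ_{(d+2)s}(\Sigma;u)\le C\log\lam\cdot J(\Sigma;u).
\]

\subsection{Hole filling}
Define
\[
Y(t)=\mathcal D(t)+J(B_t\cap G_\lam;u).
\]
Both terms are nonincreasing in $t$, and $Y\le Cn$. Moreover
\[
J(\Sigma;u)\le J(B_{t-C_1h}\cap G_\lam;u)-J(B_{t+h}\cap G_\lam;u).
\]
Take expectations in Proposition \ref{prop-coarse}, and use \eqref{EH}, the two cases above, and $\lam^{-\kappa}=m$. For every good $t\ge t_0$ we get
\[
Y(t+h)\le\Lambda\big(Y(t-C_1h)-Y(t+h)\big)+\mathcal E,
\]
where $\Lambda=C\log(1/m)$ and $\mathcal E=Cnm^{1-1/d}$.

Given $t'\ge t_0$, choose a good $t\in[t'+C_1h,t'+(C_1+1)h]$, and let $C_2=C_1+2$. By monotonicity, $(1+\Lambda)Y(t'+C_2h)\le\Lambda Y(t')+\mathcal E$. Equivalently,
\[
Y(t'+C_2h)-\mathcal E\le\frac{\Lambda}{1+\Lambda}\big(Y(t')-\mathcal E\big).
\]
After $\lceil(1+\Lambda)\log(1/m)\rceil$ iterations, starting from $t_0$, we reach a level $t_1\le t_0+Ch\log^2(1/m)$ with
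\begin{equation}\label{cap-energy}
\mathcal D(t_1)\le Y(t_1)\le Cnm^{1-1/d}.
\end{equation}

The function $(z-t_1)_+$ is supported on at most $2mn$ sites. Cover $S$, with bounded overlap, by subcubes with $\lceil(4mn)^{1/d}\rceil$ sites per side. The function vanishes on at least half of each subcube, so the Poincar\'e inequality gives
\[
\sum_x(z(x)-t_1)_+^2\le C(mn)^{2/d}\mathcal D(t_1).
\]
By \eqref{cap-energy} and $4\alpha<1/d$,
\[
|B_{t_1+h}|\le Cnm^{1+1/d-4\alpha}\le mn/4 .
\]
Finally, $t_1+h\le t_0+m^\alpha N$ for small $m_0$, and $z=\e\cdot u$ outside $A_\lam$, where $|A_\lam|\le mn/4$. This proves Proposition \ref{prop-half}. \qed

\section{Proof of Proposition \ref{prop-gehring}}\label{sec-gehring}

The following lemma removes the interaction of an arbitrary set $A$ of sites, by changing the map on a set of twice the size. It is proved at the end of this section.

\begin{lemma}\label{lem-repair}
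Let $\lam\ge1$, let $v:S\to\R^D$ be $\lam$-Lipschitz, and let $A\subset S$ with $|A|<n/2$. There are a set $U\supset A$ with $|U|=2|A|$ and a $C\lam$-Lipschitz map $w$, equal to $v$ outside $U$, such that
\[
J(U,S;w)\le C|A|+C\sum_{x\in U\setminus A}W(v(x);S\setminus A,v).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-gehring}]
Partition $\R^D$ into half-open cubes of side $b$. For $x\in S$ let
\begin{align*}
f(x)&=\sum_{y\sim x}\|u(x)-u(y)\|^2,\\
g(x)&=\omega b^{-D}\#\{y\in S:u(y)\text{ and }u(x)\text{ lie in the same cube}\},
\end{align*}
where the sum is over the neighbors of $x$ in $S$. Put $\Phi=\sqrt{f+g}$ and $T(\lam)=\sum_{\Phi>\lam}\Phi^2$. By \eqref{A1}, $T\le2Mn$.

Let $\Phi^*(x)$ be the largest average of $\Phi$ over the boxes $\{y\in S:|y-x|\le k\}$, $k\ge0$, and let $A_\lam=\{\Phi^*>\lam\}$. The weak type maximal inequality gives
\begin{equation}\label{weak}
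|A_\lam|\le C\lam^{-1}\sum_{\Phi>\lam/2}\Phi\le C\lam^{-2}T(\lam/2)\le Cn\lam^{-2}.
\end{equation}
Choose $\lam_0$ so that $|A_\lam|<n/2$ for $\lam\ge\lam_0$.

The $L^1$ Poincar\'e inequality on these boxes, summed over dyadic radii, gives the standard bound
\[
|u(x)-u(y)|\le C|x-y|\big(\Phi^*(x)+\Phi^*(y)\big).
\]
So $u$ is $C\lam$-Lipschitz on $G_\lam$, and we let $u_\lam$ be a $C\lam$-Lipschitz extension. Since $g\le\lam^2$ on $G_\lam$, each cube of the partition contains the images of at most $\lam^2b^D/\omega$ sites of $G_\lam$. Hence $W(\cdot\,;G_\lam,u)\le C\lam^2$.

Apply Lemma \ref{lem-repair} to $u_\lam$ and $A_\lam$. The resulting map $w$ equals $u$ outside $U$, and
\[
J(U,S;w)\le C\lam^2|A_\lam|,\qquad H(u)-H(w)\ge\frac12\sum_{x\in U}f(x)-C\lam^2|A_\lam|.
\]
The set $\{g>\lam^2\}$ is contained in $U$ and is a union of preimages of cubes. Thus $J(U;u)\ge\sum_{g>\lam^2}g$. Now \eqref{A2} gives
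\[
T(\lam)\le\sum_{A_\lam}f+\sum_{g>\lam^2}g+\lam^2|A_\lam|\le C\lam^2|A_\lam|+CN|A_\lam|^{1-1/d}.
\]
By \eqref{weak} and $d\ge2$, there is $C_3\ge1$ such that
\[
T(\lam)\le C_3\lam\sum_{\Phi>\lam/2}\Phi+Cn\lam^{-1}.
\]
Splitting the sum at $\Phi=2C_3\lam$, we get
\[
T(2C_3\lam)\le T(\lam)\le2C_3\big(T(\lam/2)-T(2C_3\lam)\big)+\tfrac12T(2C_3\lam)+Cn\lam^{-1}.
\]
Hence, for all $\lam\ge\lam_0$,
\[
T(2C_3\lam)\le\frac{4C_3}{4C_3+1}\,T(\lam/2)+Cn\lam^{-1}.
\]
Iteration yields $T(\lam)\le Cn\lam^{-\kappa}$ for all $\lam\ge1$, with some $\kappa\in(0,1)$. By \eqref{weak}, $|A_\lam|\le Cn\lam^{-2-\kappa}$. Finally $H(u_\lam)\le H(u)+C\lam^2|A_\lam|$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-repair}]
\textbf{Step 1: the set $U$.} Go through the sites $x\in A$ in any order, and let $\pi(x)$ be a nearest site of $S\setminus A$ that has not been used before. Put $U=A\cup\pi(A)$ and $\tau(x)=\dist(x,S\setminus U)$, and let $\pi$ be the identity outside $A$. The sites of $S\setminus U$ were available at every step, so
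\begin{equation}\label{pi}
|\pi(x)-x|\le\tau(x)\quad\text{for all }x\in S.
\end{equation}
The map $\pi:S\to S\setminus A$ is at most two-to-one, and $\pi(U)=U\setminus A$.

Next we choose a Whitney-type net $\mathcal P\subset U$. Go through $U$ in order of nonincreasing $\tau$, and select $x$ unless $|x-q|\le\tau(q)/20$ for some $q$ selected earlier. Each $x\in U$ then has a point $q(x)\in\mathcal P$ with
\begin{equation}\label{cover}
|x-q(x)|\le\tau(q(x))/20,
\end{equation}
and this implies $\frac{20}{21}\tau(x)\le\tau(q(x))\le\frac{20}{19}\tau(x)$. Distinct points $q,q'\in\mathcal P$ satisfy $|q-q'|>\max(\tau(q),\tau(q'))/20$. Consequently, for $x\in U$,
\begin{equation}\label{pack}
\#\{q\in\mathcal P:|q-x|\le\tau(x),\ \tau(q)\ge\tau(x)/4\}\le C.
\end{equation}

\textbf{Step 2: the map $w$.} Let $(\chi_q)_{q\in\mathcal P}$ be independent and uniform on $[-1,1]^D$, and define
\[
\chi(x)=\sum_{q\in\mathcal P}\big(\tau(q)/10-|x-q|\big)_+\chi_q .
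\]
This map vanishes outside $U$. By \eqref{pack}, at most $C$ terms are nonzero at any site, so $\chi$ is $C$-Lipschitz.

Choose finite sets $\Gamma_1,\dots,\Gamma_D\subset\R^d$, depending only on $d,D$, with two properties.
\begin{enumerate}
\item[(a)] Each $\nu_i(x)=\max_{\theta\in\Gamma_i}\theta\cdot x$ satisfies $|x|/2\le\nu_i(x)\le2|x|$.
\item[(b)] Every $D\times d$ matrix whose $i$th row lies in $\Gamma_i$, for each $i$, has an invertible upper left $p\times p$ block.
\end{enumerate}
Generic small perturbations of the $2d$ signed coordinate vectors have these properties. Define the zigzag $\Psi=(\Psi_1,\dots,\Psi_D)$ by
\[
\Psi_i(x)=\min\{\nu_i(x-q):q\in\mathcal P\cup(S\setminus U)\}.
\]
It is $2$-Lipschitz and vanishes outside $U$. For a large constant $K_1=K_1(d,D)$, let
\[
w=v+\lam\chi+K_1\lam\Psi .
\]
Then $w$ is $C\lam$-Lipschitz, $w=v$ outside $U$, and $|w-v|\le C\lam\tau$.

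By symmetry, up to a factor $2$ it suffices to count in $J(U,S;w)$ the pairs $(x,y)$ with $x\in U$ and $\tau(y)\le\tau(x)$.

\textbf{Step 3: pairs with $|y-x|\le\tau(x)/2$.} Here $\tau(x)/2\le\tau(y)\le\tau(x)$, so $y\in U$. By \eqref{cover}, $\Psi_i(y)\le2\tau(y)/19$. Any minimizer $q_i$ in the definition of $\Psi_i(y)$ therefore satisfies $|q_i-y|<\tau(y)/4$. It follows that $q_i\in\mathcal P$, $|q_i-x|\le\tau(x)$ and $\tau(q_i)\ge\tau(x)/4$.

By \eqref{pack}, for fixed $x$ the sites $y$ in question split into at most $C$ classes, on each of which $\Psi$ agrees with one affine map $y\mapsto(\theta_i\cdot(y-q_i))_{i\le D}$, $\theta_i\in\Gamma_i$. Split each class further according to the last $d-p$ coordinates of $y$. This gives at most $C/\omega$ classes. By (b), two sites of one class satisfy
\[
|w(y)-w(y')|\ge(cK_1-C)\lam|y-y'|\ge|y-y'|,
\]
where $c,C$ do not depend on $K_1$, and the last inequality is our choice of $K_1$. So each class contains at most $Cb^p\le Cb^D$ sites with $|w(y)-w(x)|\le b$. For every realization of $\chi$, these pairs contribute at most $C|U|$ to $J(U,S;w)$.

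\textbf{Step 4: pairs with $|y-x|>\tau(x)/2$.} Let $q=q(x)$. The coefficient of $\chi_q$ in $\chi(x)$ is at least $\tau(x)/21$. Its coefficient in $\chi(y)$ is zero, because $|y-q|>(\frac{19}{40}-\frac1{20})\tau(q)>\tau(q)/10$. With $s_x=\max(b,\lam\tau(x))$, we get
\[
b^{-D}P(|w(x)-w(y)|\le b)\le Cs_x^{-D}.
\]
By \eqref{pi}, the bound $|w-v|\le C\lam\tau$, and $\tau(y)\le\tau(x)$, this probability vanishes unless $|v(\pi(x))-v(\pi(y))|\le Cs_x$. Since $\pi$ is at most two-to-one, the expected contribution of these pairs is at most
\[
C\sum_{x\in U}W(v(\pi(x));S\setminus A,v)\le C\sum_{x\in U\setminus A}W(v(x);S\setminus A,v).
\]
Some realization of $\chi$ does at least as well as the mean, and this proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{prop-coarse}}\label{sec-coarse}

In this section constants may also depend on $L$. We smooth $v$ on $B$, add a random field with correlation length $r$, and apply Lemma \ref{lem-repair} where the result is nearly degenerate.

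\subsection{Smoothing and randomization}
Extend $v$ to an $L\lam$-Lipschitz map on $\Z^d$. Let $\mu=\lfloor r/\lam\rfloor$, and let $\bar v(x)$ be the average of $v$ over $\{y\in\Z^d:|y-x|\le\mu\}$. Then $\bar v$ is $L\lam$-Lipschitz and $|\bar v-v|\le Cr$. Its second differences are bounded by $C\lam/(2\mu+1)\le C\lam^2/r$.

Fix a smooth function $\varphi:\R^d\to[0,1]$, equal to $1$ on $[-1,1]^d$ and supported in $[-2,2]^d$. Let $(\Xi_q)_{q\in\Z^d}$ be independent uniform matrices with $d+1$ columns, and define on $\R^d$
\[
\zeta(x)=r\sum_{q\in\Z^d}\varphi(x/r-q)\,\Xi_q\,(1,x/r-q).
\]
This field has mean zero, and $|\zeta|\le Cr$, $|\nabla\zeta|\le C$, $|\nabla^2\zeta|\le C/r$. Let
\[
v'=\bar v+\zeta\ \text{ on }B,\qquad v'=v\ \text{ on }S\setminus(B\cup\partial B).
\]
These two sets are at distance greater than $r$, and $|v'-v|\le Cr$ on $B$. So $v'$ is $C\lam$-Lipschitz on their union, and we extend it to $\partial B$ with the same constant.

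We claim that
\begin{equation}\label{Hv}
EH(v')\le H(v)+C|B|+Cn\lam^{-1}.
\end{equation}
If $r<1$, then $\partial B=\emptyset$ and $v'=v+\zeta\mathbf 1_B$, and the claim is clear. Suppose that $r\ge1$. Then each edge on which $v'$ and $v$ differ either meets $\partial B$ or lies in $B$. The edges meeting $\partial B$ contribute at most $C\lam^2|\partial B|\le Cn\lam^{-1}$. The expected contribution of the edges in $B$ is at most the energy of $\bar v$ on these edges, plus $C|B|$.

By convexity, the energy of $\bar v$ on the edges of $B$ is at most the largest energy of $v$ on the edges of a translate $B+k$ with $|k|\le\mu$. Such a translate lies in $B\cup\partial B$, apart from at most $C\mu N^{d-1}$ sites outside $S$. So this energy exceeds that of $v$ on the edges of $B$ by at most $C\lam^2(|\partial B|+\mu N^{d-1})\le Cn\lam^{-1}$. This proves \eqref{Hv}.

\subsection{The interaction away from the folds}
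For $x\in B$ fix $q_x\in\Z^d$ with $|x/r-q_x|\le1/2$. Condition on all $\Xi_q$ with $q\ne q_x$, and use \eqref{small-ball} and \eqref{coef}. For $y\in S\setminus\partial B$ we get
\begin{equation}\label{pair}
b^{-D}P(|v'(x)-v'(y)|\le b)\le C\max\big(b,\min(|x-y|,r)\big)^{-D}.
\end{equation}

If $D\ne d$, let $X=\emptyset$. If $D=d$, let $T_x$ be the sum of the matrix of forward differences of $\bar v$ at $x$ and the Jacobian matrix of $\zeta$ at $x$, and let
\[
X=\Big\{x\in B:\min_{|\xi|=1}|T_x\xi|\le\lam^{-3}\Big\}.
\]
If $x\in X$, then some column of $T_x$ is within $\lam^{-3}$ of the span of the other columns. Now $T_x$ is the sum of the last $d$ columns of $\Xi_{q_x}$ and a matrix independent of $\Xi_{q_x}$. Hence $P(x\in X)\le C\lam^{-3}$.

Let $A=A_\lam\cup\partial B\cup X$. Since $X\subset B$, we always have $|A|\le n/5$ if $\lam_1$ is large. Moreover
\begin{equation}\label{EA}
E|A|\le Cn\lam^{-2-\kappa}.
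\end{equation}
We claim that
\begin{equation}\label{EJ}
EJ(B\setminus A,S\setminus A;v')\le C|B|\log\lam+CJ_\rho(B\cap G_\lam,G_\lam;v).
\end{equation}

Consider first the pairs with $|x-y|>r$, where $x\in B\cap G_\lam$ and $y\in G_\lam\setminus\partial B$. The probability in \eqref{pair} vanishes unless $|v(x)-v(y)|\le b+Cr$. We choose $C_0$ so that $b+Cr\le\rho$. The right side of \eqref{pair} is at most $C\rho^{-D}$, so these pairs give the last term of \eqref{EJ}.

Now consider the pairs with $|x-y|\le r$. Here $y\in B$, because $y\notin\partial B$. If $D\ne d$, they contribute at most $C|B|$, by \eqref{pair} and \eqref{riesz}. If $D=d$ and $x\notin X$, the bounds on the second differences of $\bar v$ and on $\nabla^2\zeta$ give
\[
|v'(y)-v'(x)|\ge\lam^{-3}|y-x|-C\lam^2r^{-1}|y-x|^2 .
\]
This exceeds $b$ whenever $2b\lam^3<|y-x|\le c\lam^{-5}r$. Only the ranges
\[
|y-x|\le2b\lam^3\qquad\text{and}\qquad c\lam^{-5}r<|y-x|\le r
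\]
remain. The sum of $\max(b,|x-y|)^{-d}$ over each of them is at most $C\log\lam$. This proves \eqref{EJ}.

\subsection{Conclusion of the proof}
For each realization, apply Lemma \ref{lem-repair} to $v'$ and $A$, obtaining $U$ and $w$. Let $U'=U\cup B$. Then $|U'|\le n/2$, and outside $U'$ we have $w=v'=v=u_\lam=u$. Also
\begin{align}
H(w)&\le H(v')+C\lam^2|A|,\label{Hw}\\
J(U',S;w)&\le2J(U,S;w)+J(B\setminus A,S\setminus A;v').\label{Jw}
\end{align}

To bound $J(U,S;w)$, split $S\setminus A$ into $B'=B\setminus A$ and $O=S\setminus(A\cup B)$. We have $O\subset G_\lam$ and $v'=u$ on $O$, so $W(\cdot\,;O,v')\le C\lam^2$. Put $O'=O\cap U$. Then $U\setminus A\subset B'\cup O'$ and $J(O';v')\le C\lam^2|A|$. By Lemma \ref{lem-count},
\begin{align*}
\sum_{x\in U\setminus A}W(v'(x);S\setminus A,v')
&\le C\lam^2|A|+\sum_{x\in B'\cup O'}W(v'(x);B'\cup O',v')\\
&\le C\lam^2|A|+CJ(B';v').
\end{align*}
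Combining this with Lemma \ref{lem-repair} and \eqref{Jw} gives
\[
J(U',S;w)\le C\lam^2|A|+CJ(B\setminus A,S\setminus A;v').
\]
We now apply \eqref{A2} to $U'$ and $w$, and use \eqref{Hw}:
\begin{align*}
H(u)+M^{-1}J(B;u)\le{}&H(v')+CJ(B\setminus A,S\setminus A;v')+C\lam^2|A|\\
&+CN|B|^{1-1/d}+CN|A|^{1-1/d}.
\end{align*}
By \eqref{EA} and Jensen's inequality, the terms $C\lam^2|A|$ and $CN|A|^{1-1/d}$ have expectation at most $Cn\lam^{-\kappa}$. Take expectations, and use \eqref{Hv}, \eqref{EJ} and $H(u_\lam)\le H(u)+Cn\lam^{-\kappa}$. This proves Proposition \ref{prop-coarse} and completes the proof of Theorem \ref{main}. \qed

\end{document}
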